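\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Int}{\mathrm{Int}}

\title{Nonlinear Joint Spectral Radius:\\ Finite Extremal Prenorms by Pigeonhole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the finiteness theorem of Deidda, Guglielmi and Tudisco for the nonlinear joint spectral radius (JSR). The theorem concerns finite families of homogeneous, order-preserving maps that contract the Hilbert metric of a cone. It states that, if the family has a dominant spectrum maximizing map, then finitely many points of one orbit generate an extremal prenorm. Our proof uses the fact that a long composition contains the same block twice. One application of the Collatz--Wielandt inequality then shows that the composition can be replaced by a shorter one. The argument also gives an explicit bound on the number of iterations of the polytopal algorithm.
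\end{abstract}

\section{Introduction}

This note concerns the exact computation of the worst-case growth rate of a switched system
\[
x_{k+1}=f_{\sigma(k)}(x_k),\qquad \F=\{f_1,\dots,f_N\},\qquad \sigma:\mathbb N\to\{1,\dots,N\},
\]
where the $f_i$ are homogeneous, order-preserving maps of a cone $\K$ and $\sigma$ is arbitrary. This rate is the joint spectral radius $\rho(\F)$.

For matrices, the JSR and its description by norms go back to Rota and Strang \cite{RS}. Polytopal algorithms \cite{GWZ,GP} compute it by building an extremal norm from the orbit of the leading eigenvector of a candidate product. Guglielmi and Protasov \cite[Theorem 4]{GP} proved that their algorithm stops exactly when the candidate is dominant and its leading eigenvalue is unique and simple. For nonlinear order-preserving maps, the growth rate was studied by Bousch and Mairesse \cite{BM} and, in a two-player form, by Akian, Gaubert and Marchesini \cite{AGM}. An approximation scheme is given in \cite{AGMM}.

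Deidda, Guglielmi and Tudisco \cite{DGT} developed a theory of the nonlinear JSR that culminates in a finiteness theorem, \cite[Theorem 6.4]{DGT}. Under contractivity and dominance, it provides a finitely generated extremal prenorm, so that a nonlinear polytopal algorithm stops in finite time. We take this as the main theorem of \cite{DGT} and prove it with no additional hypothesis.

The only earlier proof that we know is the original one, which has three stages. It first constructs an invariant subcone and finds in it an eigenvector of every composition \cite[Theorem 5.26]{DGT}. It deduces that the normalized semigroup is bounded \cite[Corollary 5.7, Remark 5.23]{DGT}. It then assumes that an infinite undominated trajectory exists, extracts a limit point, and reaches a contradiction through three auxiliary claims.

The proof below is direct. It constructs a single eigenvector, needs no bound on the semigroup, and works with compositions of one fixed length. The analysis of limit points is replaced by the choice of one comparison point for a repeated block.

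Several ingredients are borrowed. The orbit of the eigenvector and its periodic part are used as in \cite{GP,DGT}. The observation that a near return forces a spectral radius close to one is in Claim 2 of the original proof. The invariant ball is a standard device for systems of contractions, as studied in \cite{Hut}. Deleting a loop between repeated states is the pumping argument of automata theory \cite{RaS}. Lagarias and Wang \cite{LW} used the pigeonhole principle in the opposite direction, to obtain a periodic maximizing product from a polytope norm.

\subsubsection*{Structure of the paper and main contributions}

Section~\ref{sec:prel} fixes the notation. The two textbook facts about cones that we quote are stated in Appendix~\ref{app:PF}. No result of \cite{DGT} is used in any proof.
\begin{itemize}
\item Section~\ref{sec:jsr} recalls the nonlinear JSR and proves the Collatz--Wielandt inequality.
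\item Section~\ref{sec:main} contains the new proof of the finiteness theorem (Theorem~\ref{thm:main}).
\item Section~\ref{sec:alg} deduces an iteration bound for the polytopal algorithm (Corollary~\ref{cor:alg}), which the original argument does not provide.
\end{itemize}
Appendix~\ref{app:other} gives brief proofs of the other results announced in the abstract of \cite{DGT}. The main proof does not depend on it.

\section{Preliminaries}\label{sec:prel}

We begin with the order and the metric attached to a cone, following \cite{LN}. Throughout, $\K$ is a closed convex cone with nonempty interior in a finite-dimensional normed space, and $\K\cap-\K=\{0\}$.

\begin{definition}[Ordering and Hilbert distance]
We write $x\le y$, and say that $y$ dominates $x$, if $y-x\in\K$. For $x\in\K$ and $y\in\Int(\K)$, let
\[
M(x/y)=\min\{t: x\le ty\},\qquad m(x/y)=\max\{t: ty\le x\}.
\]
The Hilbert distance between $x,y\in\Int(\K)$ is $d_H(x,y)=\log\big(M(x/y)/m(x/y)\big)$.
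\end{definition}

The function $d_H$ is a complete metric on the set of rays of $\Int(\K)$ (Proposition~\ref{prop:complete}). There is also a constant $\delta\ge1$ such that $0\le x\le y$ implies $\|x\|\le\delta\|y\|$ (Lemma~\ref{lem:normal}).

\begin{definition}[Homogeneous and order-preserving maps]
A map $f:\K\to\K$ is homogeneous if $f(tx)=tf(x)$ for all $t\ge0$. It is order-preserving if $x\le y$ implies $f(x)\le f(y)$.
\end{definition}

Outside Appendix~\ref{app:other}, all maps of $\K$ are continuous, homogeneous and order-preserving.

\section{Nonlinear joint spectral radius}\label{sec:jsr}

In this section we define the growth rates and record the one estimate that we need. Let $\Sigma_k(\F)$ be the set of compositions of $k$ maps of $\F$, with $\Sigma_0(\F)=\{\mathrm{Id}\}$, and let $\Sigma(\F)=\bigcup_{k\ge0}\Sigma_k(\F)$. Write $\|f\|=\sup\{\|f(x)\|:x\in\K,\ \|x\|\le1\}$ and
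\[
\rho(\F)=\limsup_{k\to\infty}\sup_{f\in\Sigma_k(\F)}\|f\|^{1/k},\qquad \rho(f)=\rho(\{f\}).
\]
If $f\in\Sigma_k(\F)$ with $k\ge1$, then $f^j\in\Sigma_{jk}(\F)$ for all $j$, and so
\begin{equation}\label{eq:trivial}
\rho(f)\le\rho(\F)^k.
\end{equation}

\begin{lemma}[Collatz--Wielandt inequality]\label{lem:CW}
For every map $h$ and every $y\in\Int(\K)$,
\[
m(h(y)/y)\le\rho(h)\le M(h(y)/y).
\]
In particular, an interior eigenvector of $h$ has eigenvalue $\rho(h)$. Moreover, if $h(y)\in\Int(\K)$, then
\begin{equation}\label{eq:CW}
h(y)\le \rho(h)\,e^{d_H(h(y),y)}\,y .
\end{equation}
\end{lemma}

\begin{proof}
Call the two bounds $m$ and $M$. Choose $t$ such that $ty$ dominates every $x\in\K$ with $\|x\|\le1$. Iteration gives $m^ky\le h^k(y)$, and $h^k(x)\le tM^ky$ for these $x$. Hence $m^k/\delta\le\|h^k\|\le\delta t\|y\|M^k$, and we take $k$-th roots. Finally, \eqref{eq:CW} follows from $h(y)\le My=m\,e^{d_H(h(y),y)}y$.
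\end{proof}

\section{Finite extremal prenorms}\label{sec:main}

We now recall the two notions from \cite[Section 6]{DGT} that enter the theorem, and then prove it.

\begin{definition}[Finitely generated prenorm]
The prenorm generated by a finite nonempty set of vertices $Z\subset\Int(\K)$ is
\[
\Theta(x)=\min_{z\in Z}M(x/z),\qquad x\in\K.
\]
It is extremal for $\F$ if $\max_i\Theta(f_i)=\rho(\F)$, where $\Theta(f)=\sup_{x\in\K\setminus\{0\}}\Theta(f(x))/\Theta(x)$.
\end{definition}

Each $M(\cdot/z)$ is the restriction to $\K$ of the norm $\min\{t:-tz\le x\le tz\}$. Thus $\Theta$ is continuous, homogeneous, monotone, and positive away from $0$.

\begin{definition}[Dominant spectrum maximizing map]\label{def:dom}
A composition $f^*=f_{i_L}\circ\dots\circ f_{i_1}$ is a dominant spectrum maximizing map, with gap $\epsilon\in(0,1)$, if
\begin{enumerate}
\item $\rho(f^*)=\rho(\F)^L$;
\item every $f\in\Sigma_k(\F)$, $k\ge1$, either satisfies $\rho(f)\le(1-\epsilon)\rho(\F)^k$ or equals a power of a cyclic permutation of $f^*$.
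\end{enumerate}
\end{definition}

In \cite[Definition 6.3]{DGT} the exponent in item 1 is misprinted as its reciprocal. In item 2 we ask only for equality of maps, which is weaker than equality of the index sequences.

\begin{theorem}[{\cite[Theorem 6.4]{DGT}}]\label{thm:main}
Let $\F=\{f_1,\dots,f_N\}$ consist of continuous, homogeneous, order-preserving maps of $\K$ that send $\Int(\K)$ into itself. Suppose that, for some $\beta\in[0,1)$,
\[
d_H(f_i(x),f_i(y))\le\beta\, d_H(x,y)\qquad\text{for all }x,y\in\Int(\K)\text{ and all }i,
\]
and that $\F$ has a dominant spectrum maximizing map $f^*$. Then $\rho(\F)>0$, and $f^*$ has an eigenvector $x^*\in\Int(\K)$, unique up to scaling. Set
\[
\F'=\{f_i'=f_i/\rho(\F)\}_{i=1}^N,\qquad Z_k=\{g(x^*):g\in\Sigma_j(\F'),\ 0\le j\le k\}.
\]
There is $n\ge1$ such that every point of $Z_n$ is dominated by a point of $Z_{n-1}$, and the finite set $Z_{n-1}$ generates an extremal prenorm for $\F$.
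\end{theorem}

\begin{proof}
Banach's fixed point theorem, applied to $f^*$ on the rays of $\Int(\K)$, gives $x^*$. Its eigenvalue is positive, and equals $\rho(f^*)=\rho(\F)^L$ by Lemma~\ref{lem:CW}. Hence the points of
\[
C=\{f'_{i_j}\circ\dots\circ f'_{i_1}(x^*):0\le j<L\}\subset Z_{L-1}
\]
form a cycle, and each of them is sent to $x^*$ by a map in $\Sigma(\F')$. Every cyclic permutation of $f^*$ has an eigenvector in $C$. By \eqref{eq:trivial} and dominance, every $h\in\Sigma(\F')$ has $\rho(h)\le1$, and
\begin{equation}\label{eq:gap}
\rho(h)\le1-\epsilon\qquad\text{or}\qquad h\text{ has an eigenvector in }C.
\end{equation}

\paragraph{Step 1: long blocks have small images.}
Let
\[
R=\frac{\max_i d_H(f_i(x^*),x^*)}{1-\beta},\qquad B=\{x\in\Int(\K):d_H(x,x^*)\le R\}.
\]
For $x\in B$ we have $d_H(f_i'(x),x^*)\le\beta R+(1-\beta)R=R$. So $B$ is invariant under $\F'$ and contains every $Z_k$. For $u\in\Sigma_p(\F')$, the set $u(B)$ is a union of rays and has diameter at most $2R\beta^p$. Fix $p\ge L$ such that
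\begin{equation}\label{eq:p}
2R\beta^p\ \text{ is less than $\epsilon$ and less than every nonzero distance between points of $C$},
\end{equation}
and put $n=p(N^p+1)$.

\paragraph{Step 2: a repeated block gives a shortcut.}
Let $g\in\Sigma_n(\F')$, and cut it into $N^p+1$ blocks of length $p$. Two blocks coincide, so
\[
g=g_3\circ u\circ g_2\circ u\circ g_1,\qquad u\in\Sigma_p(\F'),\quad g_1,g_2,g_3\in\Sigma(\F').
\]
Put $z=u\circ g_2\circ u\circ g_1(x^*)$, and choose
\[
y=\begin{cases}
\text{any point of }C\cap u(B)&\text{if }C\cap u(B)\ne\emptyset,\\
u\circ g_1(x^*)&\text{otherwise.}
\end{cases}
\]
In both cases $y,z\in u(B)$, and $z=h(y)$ for a map $h=u\circ w$ with $w\in\Sigma(\F')$. Indeed, in the first case $w$ sends $y$ to $x^*$ and then applies $g_2\circ u\circ g_1$. In the second case $w=g_2$.

We claim that $z\le y$. If $\rho(h)\le1-\epsilon$, then \eqref{eq:CW} and \eqref{eq:p} give
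\[
z\le(1-\epsilon)e^{\epsilon}\,y\le y.
\]
Otherwise $h$ has an eigenvector $c\in C$, by \eqref{eq:gap}. As a positive multiple of $h(c)\in u(B)$, the point $c$ lies in $C\cap u(B)$. Hence $y$ was chosen in $C\cap u(B)$ too, and \eqref{eq:p} forces $d_H(y,c)=0$. Thus $y$ is an eigenvector of $h$, and $z=\rho(h)y\le y$. This proves the claim.

It follows that $g(x^*)=g_3(z)\le g_3(y)$. If $g_1$ has length $\ell$, then $y\in Z_{\ell+p}$ in both cases, and $g_3$ has length at most $n-\ell-2p$. So $g_3(y)\in Z_{n-1}$. Therefore every point of $Z_n$ is dominated by a point of $Z_{n-1}$.

\paragraph{Step 3: extremality.}
Let $\Theta$ be generated by $Z_{n-1}$. Given $x\in\K$, choose $v\in Z_{n-1}$ with $x\le\Theta(x)v$. By Step 2, $f_i'(v)\le v'$ for some $v'\in Z_{n-1}$. Then $f_i'(x)\le\Theta(x)v'$, which shows that $\Theta(f_i)\le\rho(\F)$. Conversely, $f^*(x^*)=\rho(\F)^Lx^*$ gives $\rho(\F)^L\le\Theta(f^*)\le(\max_i\Theta(f_i))^L$.
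\end{proof}

\begin{remark}
The statement in \cite{DGT} also assumes that each $f_i$ has an interior dominant eigenvector. We did not use this, and it follows from contractivity by the argument that gave $x^*$.
\end{remark}

The next example shows why Step 2 takes $y$ on the cycle whenever it can.

\begin{example}
On $\K=\mathbb R^2_+$, let $f_1(x)=(x_1,\sqrt{x_1x_2})$ and $f_2(x)=(x_1/2,x_1/4)$. Both maps contract $d_H$ with $\beta=1/2$. A composition with $j$ factors $f_2$ has spectral radius $2^{-j}$, as the first coordinate of its interior eigenvector shows. Both maps send $(1,1)$ to a point that it dominates, so $\rho(\F)=1$. Thus $f^*=f_1$ is dominant, with $x^*=(1,1)$. The points
\[
f_1^k\circ f_2(x^*)=\big(2^{-1},\,2^{-1-2^{-k}}\big),\qquad k\ge0,
\]
increase with $k$. Deleting a repeated block of factors $f_1$ therefore does not give a dominating point. All these points are, however, dominated by the cycle point $x^*$.
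\end{example}

\section{Polytopal algorithm}\label{sec:alg}

Finally, we turn the value of $n$ into an iteration bound. With candidate $f^*$, the algorithm of \cite[Section 6]{DGT} stores $x^*$ at iteration $0$. At iteration $k\ge1$, it applies each $f_i'$ to each point stored at iteration $k-1$, and stores the image unless a stored point already dominates it. It stops when an iteration stores nothing. It also changes the candidate if $m(f_i'(v)/v)>1$ for a stored point $v$. This cannot happen here, by Lemma~\ref{lem:CW} and \eqref{eq:trivial}.

\begin{corollary}\label{cor:alg}
Under the hypotheses of Theorem~\ref{thm:main}, let $p\ge L$ satisfy \eqref{eq:p}. The algorithm with candidate $f^*$ stops after at most $n=p(N^p+1)$ iterations, and the stored points generate an extremal prenorm.
\end{corollary}

\begin{proof}
Let $\mathcal V_k\subset Z_k$ be the set of points stored up to iteration $k$, kept constant once the algorithm has stopped. For $v\in\mathcal V_k$, the image $f_i'(v)$ has been examined by iteration $k+1$, so a point of $\mathcal V_{k+1}$ dominates it. By induction and order preservation, every point of $Z_k$ is dominated by a point of $\mathcal V_k$. By Theorem~\ref{thm:main}, every point of $Z_n$ is then dominated by a point of $\mathcal V_{n-1}$. Hence iteration $n$ stores nothing, and $\mathcal V_{n-1}$ generates the same prenorm as $Z_{n-1}$.
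\end{proof}

The bound involves the gap $\epsilon$, which is usually not known in advance, and we do not claim that it is sharp.

\appendix

\section{Technical results from nonlinear Perron--Frobenius theory}\label{app:PF}

Both statements hold for any cone $\K$ as in Section~\ref{sec:prel}.

\begin{lemma}[{\cite[Lemma 1.2.5]{LN}}]\label{lem:normal}
There is $\delta\ge1$ such that $\|x\|\le\delta\|y\|$ whenever $0\le x\le y$.
\end{lemma}

\begin{proposition}[{\cite[Propositions 2.1.1 and 2.5.4]{LN}}]\label{prop:complete}
The value $d_H(x,y)$ depends only on the rays through $x$ and $y$. It defines a complete metric on the set of rays of $\Int(\K)$.
\end{proposition}

\section{Stability, scaling bounds and duality}\label{app:other}

For completeness, we prove the other results announced in the abstract of \cite{DGT}. Propositions~\ref{prop:stab}, \ref{prop:scale} and \ref{prop:BW} bypass intermediate results used there. Propositions~\ref{prop:lip} and \ref{prop:dual} condense the known arguments and contain no new idea.

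Here $\F=\{f_i\}_{i\in I}$ may be infinite, and it is called bounded if $\sup_i\|f_i\|<\infty$. We adopt the standing assumption of \cite[Section 2]{DGT}: the maps are continuous and nonexpansive for Thompson's metric. That is, for $t\ge1$,
\[
t^{-1}x\le y\le tx\quad\Longrightarrow\quad t^{-1}f(x)\le f(y)\le tf(x).
\]
This property passes to compositions. It implies subhomogeneity, $f(tx)\le tf(x)$ for $t\ge1$, and it holds for all subhomogeneous order-preserving maps. By subhomogeneity,
\begin{equation}\label{eq:growth}
\|f(x)\|\le\delta\max\{1,\|x\|\}\,\|f\|\qquad\text{for }f\in\Sigma(\F),\ x\in\K.
\end{equation}
If $\F$ is bounded, then so is each $\Sigma_k(\F)$. In that case, for every $\lambda>\rho(\F)$ there is $C_\lambda$ such that
\begin{equation}\label{eq:Clambda}
\|f\|\le C_\lambda\lambda^k\qquad\text{for all }k\ge0,\ f\in\Sigma_k(\F).
\end{equation}

The family is asymptotically stable if, for all bounded neighborhoods $U,W$ of $0$ in $\K$, there is $\alpha\in(0,1)$ such that $f(U)\subset\alpha^kW$ for all large $k$ and all $f\in\Sigma_k(\F)$.

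\begin{proposition}[{\cite[Theorem 3.4]{DGT}}]\label{prop:stab}
The family $\F$ is asymptotically stable if and only if $\rho(\F)<1$.
\end{proposition}

\begin{proof}
If $\rho(\F)<\alpha<1$, then \eqref{eq:growth} shows that $\alpha^{-k}f(x)\to0$ as $k\to\infty$, uniformly in $x\in U$ and $f\in\Sigma_k(\F)$. Conversely, taking $U=W=\{x\in\K:\|x\|\le1\}$ gives $\rho(\F)\le\alpha<1$.
\end{proof}

\begin{proposition}[{\cite[Theorem 3.6]{DGT}}]\label{prop:lip}
Let $\lambda$ and $C_\lambda$ satisfy \eqref{eq:Clambda}. If $\K$ contains the ball of radius $r$ about $x$ and $\|x-y\|<r$, then every $f\in\Sigma_k(\F)$ satisfies
\[
\|f(x)-f(y)\|\le\delta(1+2\delta)\,C_\lambda\lambda^k\max\{1,\|x\|\}\,\frac{\|x-y\|}{r-\|x-y\|}.
\]
\end{proposition}

\begin{proof}
Put $t=\|x-y\|/r$ and $s=t/(1-t)$. Since $tx\pm(y-x)\in\K$, we have $(1+s)^{-1}x\le y\le(1+s)x$. The same inequalities hold for $f(x)$ and $f(y)$, so $0\le f(y)-f(x)+sf(x)\le2sf(x)$. Hence $\|f(y)-f(x)\|\le(1+2\delta)s\|f(x)\|$. Now apply \eqref{eq:growth} and \eqref{eq:Clambda}.
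\end{proof}

\begin{proposition}[{\cite[Theorem 4.7]{DGT}}]\label{prop:scale}
Let the $f_i$ be order-preserving. Suppose that $f_i(tx)/t$ has limits $f_{i,0}(x)$ and $f_{i,\infty}(x)$ in $\K$ as $t\to0$ and $t\to\infty$, for all $x\in\K$. Then
\[
\rho(\{f_{i,\infty}\}_{i\in I})\le\rho(\F)\le\rho(\{f_{i,0}\}_{i\in I}).
\]
\end{proposition}

\begin{proof}
Subhomogeneity gives $f_{i,\infty}\le f_i\le f_{i,0}$. So $0\le a\le x\le b$ implies $f_{i,\infty}(a)\le f_i(x)\le f_{i,0}(b)$. Iterate this from $a=x=b$ and apply Lemma~\ref{lem:normal}.
\end{proof}

In the last two statements the maps are homogeneous and order-preserving. Let $\mathcal P$ be the set of monotone homogeneous functions $\Theta:\K\to[0,\infty)$ that lie between two positive multiples of the norm.

\begin{proposition}[{\cite[Theorem 5.10]{DGT}}]\label{prop:dual}
If $\F$ is bounded, then $\rho(\F)=\inf_{\Theta\in\mathcal P}\sup_i\Theta(f_i)$. Continuous $\Theta$ suffice if the $f_i$ have a common Lipschitz constant. The infimum over $\mathcal P$ is attained if $\rho(\F)>0$ and $\Sigma(\F/\rho(\F))$ is bounded.
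\end{proposition}

\begin{proof}
Submultiplicativity gives $\rho(\F)\le\sup_i\Theta(f_i)$ for every $\Theta\in\mathcal P$. For the converse we use the construction of \cite{RS}. Fix $v\in\Int(\K)$ and $\lambda>\rho(\F)$, and put
\[
\Theta(x)=\sup_{k\ge0}\ \sup_{f\in\Sigma_k(\F)}\lambda^{-k}M(f(x)/v).
\]
Then $\Theta\in\mathcal P$ by \eqref{eq:Clambda}, and $\Theta(f_i)\le\lambda$. For all large $k$, independently of $x$, the terms are at most the term $k=0$ and can be dropped. So $\Theta$ is Lipschitz when the $f_i$ have a common Lipschitz constant. If $\Sigma(\F/\rho(\F))$ is bounded, the same formula with $\lambda=\rho(\F)$ defines a minimizer in $\mathcal P$.
\end{proof}

\begin{proposition}[{\cite[Corollary 5.22]{DGT}}]\label{prop:BW}
Suppose that every $f\in\Sigma(\F)$ has an eigenvector in a fixed closed cone $\K'\subset\Int(\K)\cup\{0\}$. Then
\[
\rho(\F)=\limsup_{k\to\infty}\sup_{f\in\Sigma_k(\F)}\rho(f)^{1/k}.
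\]
\end{proposition}

\begin{proof}
The unit vectors of $\K'$ form a compact subset of $\Int(\K)$. Hence there is $t$ such that $x\le tv$ whenever $\|x\|\le1$ and $v$ is a unit vector of $\K'$. Take for $v$ an eigenvector of $f$. By Lemma~\ref{lem:CW}, $f(x)\le t\rho(f)v$ for all $x\in\K$ with $\|x\|\le1$. Thus $\rho(f)\le\|f\|\le\delta t\,\rho(f)$, and we take $k$-th roots.
\end{proof}

\end{document}
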